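\documentclass[11pt]{article}
\usepackage[british]{babel}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\pa}{\partial}
\newcommand{\Om}{\vec{\Omega}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Tr}{Trace}

\begin{document}

\title{An elementary proof of the limit law for the spectrum\\ of the Poincar\'e operator in an ellipsoid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

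\begin{abstract}
The oscillations of an incompressible fluid rotating inside an ellipsoid are governed by the Poincar\'e operator, which preserves the polynomial velocity fields of each degree.
Using microlocal analysis, Colin de Verdi\`ere and Vidal [J. Spectr. Theory \textbf{16} (2026), 751--776] found the limit distribution of its eigenvalues as the degree $n$ tends to infinity.
We give a short proof of their theorem by integration by parts and linear algebra.
The Rodrigues formula identifies the operator, in each degree, with the compression of a constant $3\times3$ matrix to a space of homogeneous polynomials.
The moments of the spectrum are then obtained by counting dimensions, with an explicit error of order $1/n$.
\end{abstract}

\section{Introduction}

A fluid in solid-body rotation can oscillate even when it is homogeneous and incompressible, because the Coriolis force acts as a restoring force \cite{Gr}.
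These oscillations, called inertial modes, play a part in the dynamics of stars and of planetary cores, whose shape is close to an ellipsoid.
Let $\Om\in\R^3\setminus\{0\}$ be the vorticity of the rotation, put $\omega:=\norm{\Om}$, and let the fluid fill
\[
E=\{x\in\R^3\mid q(x)\leq1\},\qquad q(x)=A_1x_1^2+A_2x_2^2+A_3x_3^2,
\]
where $A_1,A_2,A_3>0$. The direction of $\Om$ is arbitrary.
A mode of angular frequency $\lambda$ is a non-zero field $v$, tangent to $\pa E$, that satisfies
\begin{equation}\label{eq:modes}
i\lambda v+\Om\wedge v=-\nabla\psi,\qquad \operatorname{div}v=0
\end{equation}
for some pressure $\psi$. If there were no boundary, the plane waves with wave vector $\xi$ would have the frequencies $\pm\Lambda(\xi)$, where
\[
\Lambda(\xi):=\frac{\Om\cdot\xi}{\norm{\xi}}.
\]

The study of \eqref{eq:modes} goes back to Poincar\'e \cite{Po} and to Bryan \cite{Br}, who treated spheroids.
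For triaxial ellipsoids, Vantieghem \cite{Va} computed polynomial modes of low degree, and Backus and Rieutord \cite{BR} and Ivers \cite{Iv} proved that the polynomial modes are complete.
Colin de Verdi\`ere and Vidal \cite{CV} then showed that the frequencies of the modes of degree $n$ have a limit distribution as $n\to\infty$, and they computed it.
Their proof, the only one known to us, rests on a microlocal Weyl law for the orthogonal polynomials of $E$.
It requires the Boutet de Monvel calculus, a Fourier integral parametrix for a wave equation that degenerates on $\pa E$, a Tauberian lemma and a cut-off argument near the boundary.

The aim of this paper is to prove the same theorem without these tools. There are two steps.
In Section~\ref{sec:ortho}, the Rodrigues formula turns \eqref{eq:modes}, exactly and in each degree, into an eigenvalue problem for homogeneous polynomial fields $h(\xi)$.
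The divergence and boundary conditions together become the single identity $\xi\cdot h(\xi)=0$.
In Section~\ref{sec:proof}, we observe that on the fields divisible by $\norm{\xi}^2$, which fill all but a fraction $O(1/n)$ of the dimensions, the operator is just multiplication by its symbol.
The limit law follows by taking traces.

Several ingredients come from earlier work.
We keep from \cite{CV} the use of orthogonal polynomials, the symbol and the reduction to moments, and from \cite{BR,Iv} the idea of proving invariance by a dimension count.
The Rodrigues formula in a ball is classical \cite{AK}, \cite[section 5.2]{DX}.
The isometry between orthogonal polynomials in the ball and homogeneous polynomials on the sphere is known in the theory of ridge functions \cite{Pe,Xu}, which has also been used to build bases of vector fields in the ball \cite{DKS}.
Comparing traces up to an operator of small rank is a standard way to prove Szeg\H{o}'s limit theorem, and we follow the pattern of Simon \cite[Propositions 2.1--2.3]{Si}.
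What appears to be new is the resulting description of the Poincar\'e operator (Proposition~\ref{prop:model}) and its use for the limit law.
No result of these papers is assumed below.

\section{Poincar\'e operator in ellipsoids}

\subsection{Notations}

We write $a\cdot b=\sum a_ib_i$ for $a,b\in\C^3$, and $\langle\,\cdot\mid\cdot\,\rangle$ for Hermitian $L^2$ products.
Let $\cV=L^2(E;\C^3)$, and let $\cV^0$ be the orthogonal complement of $\{\nabla\psi\mid\psi\in C^\infty(E)\}$, where smoothness is meant up to the boundary.
By Green's formula, a smooth field lies in $\cV^0$ exactly when it is divergence-free and tangent to $\pa E$.
Let $\Pi$ be the orthogonal projector onto $\cV^0$, and let $C$ be the Hermitian matrix, of norm $\omega$, given by $Cv=i\,\Om\wedge v$.
The \emph{Poincar\'e operator} is
\[
P:=\Pi C:\cV^0\to\cV^0 .
\]
It is self-adjoint with $\norm{P}\leq\omega$, and \eqref{eq:modes} reads $Pv=\lambda v$.

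Let $\cP_n$ be the space of complex polynomials in $x$ of degree at most $n$, with $\cP_{-1}=\{0\}$, and put
\[
\cV_n:=\cP_n^3,\qquad \cV_n^0:=\cV_n\cap\cV^0,\qquad \cW_n:=\cV_n^0\cap(\cV_{n-1}^0)^\perp .
\]
Finally, let $A=\operatorname{diag}(A_1,A_2,A_3)$, and let $\sigma$ be the image of the uniform probability measure of the unit sphere $S^2$ under $\eta\mapsto A^{1/2}\eta$.
Its support is the surface $\Sigma:=A^{1/2}S^2$.

\subsection{The results}

The first statement is due to \cite{BR,Iv}, see also \cite[Theorem 2.1]{CV}. We will recover it along the way.

\begin{theo}\label{theo:A}
The space $\cW_n$ has dimension $d_n=n(n+2)$ and is invariant under $P$, and $\cV^0$ is the Hilbert sum of the $\cW_n$.
Hence $\cV^0$ has an orthonormal basis of polynomial eigenvectors of $P$.
\end{theo}

For $n\geq1$, let $\mu_1^n\leq\dots\leq\mu_{d_n}^n$ be the eigenvalues of $P$ on $\cW_n$, and let
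\[
\pi_n:=\frac1{d_n}\sum_{j=1}^{d_n}\delta(\mu_j^n).
\]
Define $\pi_\infty$ as the image of $\sigma$ under $\Lambda$, so that
\begin{equation}\label{eq:area}
\pi_\infty\big(]-\infty,t]\big)=\frac1{4\pi}\operatorname{Area}\big\{\eta\in S^2\mid\Lambda(A^{1/2}\eta)\leq t\big\}.
\end{equation}
The next statement is the main theorem of \cite{CV} (Theorem 2.2 there, with the limit given by their formula (7.1)), supplemented by an error bound.

\begin{theo}\label{theo:B}
For every continuous function $f:\R\to\R$,
\begin{equation}\label{eq:limit}
\lim_{n\to\infty}\frac1{d_n}\sum_{j=1}^{d_n}f(\mu_j^n)=\int_\R f\,d\pi_\infty .
\end{equation}
The support of $\pi_\infty$ and the spectrum of $P$ are both equal to $[-\omega,\omega]$.
Moreover, for all integers $n,k\geq1$,
\begin{equation}\label{eq:rate}
\Big|\int_\R t^k\,d\pi_n-\int_\R t^k\,d\pi_\infty\Big|\leq\frac{13\,k\,\omega^k}{n}.
\end{equation}
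\end{theo}

The further properties of $\pi_\infty$ stated in \cite{CV} are derived from \eqref{eq:area} in Section~\ref{sec:dens}.

\section{Orthogonal polynomials and a proof of Theorem \ref{theo:A}}\label{sec:ortho}

\subsection{The Rodrigues formula}

Let $\cH_n$ be the space of complex homogeneous polynomials of degree $n$ in $\xi\in\R^3$, with $\cH_n=\{0\}$ for $n<0$, and let $m_n$ be its dimension. Thus $m_n=(n+1)(n+2)/2$ for $n\geq0$.
A homogeneous polynomial is determined by its values on $\Sigma$, so we can equip $\cH_n$ with the scalar product of $L^2(\sigma)$.
Let $\cE_n\subset L^2(E)$ be the orthogonal complement of $\cP_{n-1}$ in $\cP_n$. It also has dimension $m_n$.
For $h\in\cH_n$, we set
\[
R_nh:=h(\pa)\,(q-1)^n\in\cP_n,\qquad \pa=(\pa_{x_1},\pa_{x_2},\pa_{x_3}).
\]
The derivatives of $(q-1)^n$ of order less than $n$ vanish on $\pa E$. Hence $n$ integrations by parts give
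\begin{equation}\label{eq:ibp}
\int_E(R_nh)\,\phi\,dx=\int_E(1-q)^n\,h(\pa)\phi\,dx\qquad\text{for all }\phi\in C^\infty(E).
\end{equation}

\begin{lemm}\label{lemm:iso}
The map $R_n$ is a bijection from $\cH_n$ onto $\cE_n$, and there is a constant $c_n>0$ such that
$\langle R_nh\mid R_ng\rangle=c_n\langle h\mid g\rangle$ for all $h,g\in\cH_n$.
\end{lemm}

\begin{proof}
The right-hand side of \eqref{eq:ibp} vanishes for $\phi\in\cP_{n-1}$, so $R_nh\in\cE_n$.
Now take $\phi=\overline{R_ng}$ and put $F=h\bar g\in\cH_{2n}$.
Since $(q-1)^n-q^n$ has degree less than $2n$, the function $h(\pa)\phi$ is the constant $F(\pa)q^n$.
Integrating on $S^2$ in spherical coordinates about the vector $A^{1/2}x$, whose squared norm is $q(x)$, we get Hilbert's identity
\[
\int_\Sigma(x\cdot\xi)^{2n}\,d\sigma(\xi)=q(x)^n\,\frac12\int_{-1}^1u^{2n}\,du=\frac{q(x)^n}{2n+1}.
\]
As $F(\pa)(x\cdot\xi)^{2n}=(2n)!\,F(\xi)$, it follows that
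\[
F(\pa)q^n=(2n+1)!\int_\Sigma F\,d\sigma=(2n+1)!\,\langle h\mid g\rangle .
\]
Thus \eqref{eq:ibp} is the required formula, with $c_n=(2n+1)!\int_E(1-q)^n\,dx$.
In particular $R_n$ is injective, and it is onto because the dimensions agree.
\end{proof}

\subsection{Vector fields}

We let $R_n$ act componentwise on $\cH_n^3$, and we introduce the space of transverse fields
\[
\cT_n:=\{h\in\cH_n^3\mid\xi\cdot h(\xi)=0\text{ for all }\xi\}.
\]
The map $h\mapsto\xi\cdot h$ sends $\cH_n^3$ onto $\cH_{n+1}$, so $\dim\cT_n=3m_n-m_{n+1}=n(n+2)$.
Let $\Pi_n$ be the orthogonal projector of $\cH_n^3$ onto $\cT_n$.

\begin{prop}\label{prop:model}
We have $\cW_n=R_n\cT_n$. This space is invariant under $P$, and the restriction of $P$ to it is unitarily equivalent to $\Pi_nC:\cT_n\to\cT_n$.
\end{prop}

\begin{proof}
If $h\in\cT_n$, the differential operator $\sum_ih_i(\pa)\pa_{x_i}$ is zero, so \eqref{eq:ibp} shows that $R_nh$ is orthogonal to every gradient.
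Hence the sum $\bigoplus_{l=0}^nR_l\cT_l$, which is orthogonal by Lemma~\ref{lemm:iso}, is contained in $\cV_n^0$.
Its codimension in $\cV_n$ is $\sum_{l=0}^nm_{l+1}=\dim\nabla\cP_{n+1}$.
Since $\nabla\cP_{n+1}$ lies in $\cV_n$ and is orthogonal to $\cV_n^0$, this forces
\[
\cV_n^0=\bigoplus_{l=0}^nR_l\cT_l,\qquad \cV_n=\cV_n^0\oplus\nabla\cP_{n+1}.
\]
The first equality gives $\cW_n=R_n\cT_n$, and the second gives $\Pi\cV_n=\cV_n^0$.
As $C$ preserves $\cV_n$, the operator $P$ preserves every $\cV_n^0$ and, being self-adjoint, every $\cW_n$.
Finally, the constant matrix $C$ commutes with $R_n$. For $h,g\in\cT_n$ we therefore have
\[
\langle PR_nh\mid R_ng\rangle=\langle R_nCh\mid R_ng\rangle=c_n\langle Ch\mid g\rangle=c_n\langle\Pi_nCh\mid g\rangle,
\]
so $c_n^{-1/2}R_n$ is the required unitary map.
\end{proof}

Theorem~\ref{theo:A} follows. Indeed, $\bigcup_n\cV_n$ is dense in $\cV$, so its image $\bigcup_n\cV_n^0$ under $\Pi$ is dense in $\cV^0$.

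\section{The proof of Theorem \ref{theo:B}}\label{sec:proof}

Consider the operator $P_n:=\Pi_nC\,\Pi_n$ on $\cH_n^3$. By Proposition~\ref{prop:model}, its eigenvalues are the $\mu_j^n$, completed by zeros.
We compare it with its pointwise analogue
\[
p(\xi):=\Pi_\xi\,C\,\Pi_\xi,\qquad\text{where}\quad \Pi_\xi v:=v-\frac{\xi\cdot v}{\norm{\xi}^2}\,\xi
\]
is the orthogonal projection of $v\in\C^3$ onto the plane $\xi^\perp$.
The wedge product with the component of $\Om$ orthogonal to $\xi$ maps $\xi^\perp$ into $\C\xi$, so this component does not contribute to $p$. Therefore
\begin{equation}\label{eq:symbol}
p(\xi)v=i\,\frac{\Om\cdot\xi}{\norm{\xi}^2}\;\xi\wedge v ,
\end{equation}
and the Hermitian matrix $p(\xi)$ has the eigenvalues $0$, $\Lambda(\xi)$ and $-\Lambda(\xi)$.

\begin{lemm}\label{lemm:exact}
If $h\in\cH_n^3$ is divisible by $\norm{\xi}^{2k}$, then $(P_n^kh)(\xi)=p(\xi)^kh(\xi)$.
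\end{lemm}

\begin{proof}
Suppose that $g\in\cH_n^3$ and that $\xi\mapsto\Pi_\xi g(\xi)$ is a polynomial.
This polynomial belongs to $\cT_n$, and its difference with $g$ is everywhere parallel to $\xi$, hence orthogonal to $\cT_n$. So it equals $\Pi_ng$.

If $h$ is divisible by $\norm{\xi}^2$, then $\Pi_\xi h$ is a polynomial and, by \eqref{eq:symbol}, so is $\Pi_\xi C\,\Pi_\xi h=ph$.
Applying the observation to $g=h$ and then to $g=C\,\Pi_nh$, we obtain $P_nh=ph$.
By \eqref{eq:symbol} again, multiplication by $p$ uses up at most one factor $\norm{\xi}^2$, so this step can be repeated $k$ times.
\end{proof}

We also need the classical addition formula.

\begin{lemm}\label{lemm:add}
If $(e_j)$ is an orthonormal basis of $\cH_n$, then $\sum_j|e_j|^2=m_n$ on $\Sigma$.
\end{lemm}

\begin{proof}
The sum does not depend on the choice of the orthonormal basis.
The maps $A^{1/2}OA^{-1/2}$ with $O\in SO(3)$ preserve $\cH_n$ and $\sigma$, so they preserve the sum.
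Since they act transitively on $\Sigma$, the sum is constant there, and its integral is $m_n$.
\end{proof}

We can now prove the theorem. Fix $n,k\geq1$, and let $M$ be the operator on $\cH_n^3$ that consists in multiplying by $p^k$ and then projecting orthogonally from $L^2(\sigma;\C^3)$ back onto $\cH_n^3$.
We compute its trace in the basis formed by the products of the $e_j$ with the canonical basis of $\C^3$. By Lemma~\ref{lemm:add},
\[
\Tr M=\int_\Sigma\sum_j|e_j|^2\,\Tr(p^k)\,d\sigma=m_n\int_\Sigma\big(\Lambda^k+(-\Lambda)^k\big)\,d\sigma=2m_n\int_\R t^k\,d\pi_\infty ,
\]
where the last equality holds because $\sigma$ is even and $\Lambda$ is odd.

By Lemma~\ref{lemm:exact}, the operator $P_n^k-M$ vanishes on $\norm{\xi}^{2k}\cH_{n-2k}^3$.
Its rank is thus at most $3(m_n-m_{n-2k})\leq6k(n+1)$, and its norm is at most $2\omega^k$.
The modulus of a trace is bounded by the rank times the norm, so
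\[
\Big|\sum_{j=1}^{d_n}(\mu_j^n)^k-2m_n\int_\R t^k\,d\pi_\infty\Big|\leq12\,k\,(n+1)\,\omega^k .
\]
Dividing by $d_n=n(n+2)$ and using $2m_n/d_n=1+1/n$, we get \eqref{eq:rate}.
All the measures are probability measures carried by $[-\omega,\omega]$, so \eqref{eq:limit} follows from the Weierstrass approximation theorem.

The support of $\pi_\infty$ is $\Lambda(\Sigma)=[-\omega,\omega]$.
The spectrum of $P$ is a closed subset of this interval that carries every $\pi_n$. It therefore carries $\pi_\infty$, and it is the whole interval. \qed

\section{Some properties of $\pi_\infty$}\label{sec:dens}

This section is not needed for Theorem~\ref{theo:B}. It recovers the remaining assertions of \cite[Theorem 7.1]{CV} and the phase-space form of the limit.

\subsection{The density}

Choose an orthonormal basis $(\epsilon_1,\epsilon_2,\epsilon_3)$ of $\R^3$ with $\epsilon_3=\Om/\omega$. For $(u,s)\in\R^2\setminus\{0\}$, put
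\[
G(u,s):=\int_0^{2\pi}\norm{A^{-1/2}\theta}^{-3}\,d\varphi,\qquad
\theta=s\cos\varphi\,\epsilon_1+s\sin\varphi\,\epsilon_2+u\,\epsilon_3 .
\]

\begin{theo}\label{theo:dens}
The spectrum of $P$ on each $\cW_n$ is symmetric about $0$. The measure $\pi_\infty$ has the density
\begin{equation}\label{eq:dens}
f_E(\omega u)=\frac{G\big(u,\sqrt{1-u^2}\,\big)}{4\pi\omega\sqrt{A_1A_2A_3}},\qquad|u|\leq1 .
\end{equation}
This density is even, positive and analytic on the closed interval $[-\omega,\omega]$. It vanishes outside this interval, and so it jumps at $\pm\omega$.
\end{theo}

\begin{proof}
Complex conjugation preserves $\cW_n$ and anticommutes with $P$, which gives the symmetry.

The $\sigma$-measure of a cone with vertex $0$ is the fraction of the volume enclosed by $\Sigma$ that lies in this cone.
In the direction $\theta\in S^2$, the surface $\Sigma$ is at distance $\norm{A^{-1/2}\theta}^{-1}$ from the origin.
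Under $\sigma$, the direction $\xi/\norm{\xi}$ thus has the density $(4\pi\sqrt{A_1A_2A_3})^{-1}\norm{A^{-1/2}\theta}^{-3}$ with respect to the area of $S^2$.
In the coordinates $(u,\varphi)$, with $s=\sqrt{1-u^2}$, the area element is $du\,d\varphi$ and $\Lambda=\omega u$. This proves \eqref{eq:dens}.

The function $G$ is positive and real-analytic.
It is even in $s$ (replace $\varphi$ by $\varphi+\pi$) and it satisfies $G(-u,-s)=G(u,s)$, so it is even in $u$ as well.
Its Taylor series at $(\pm1,0)$ contain only even powers of $s$. Substituting $s^2=1-u^2$ shows that \eqref{eq:dens} is analytic up to and including $u=\pm1$.
\end{proof}

For instance, if $A_1=A_2$, $a=A_3/A_1$ and $\Om=(0,0,1)$, formula \eqref{eq:dens} becomes
\[
f_E(u)=\frac{a}{2\,[u^2+a(1-u^2)]^{3/2}},\qquad |u|\leq 1,
\]
as found in \cite{CV}. In a ball, the distribution is uniform.

\subsection{The phase-space formula}

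The limit is first obtained in \cite[section 6]{CV} in the form
\begin{equation}\label{eq:phase}
\int_\R f\,d\pi_\infty=\frac6{(2\pi)^3}\int_Df(\Lambda(\xi))\,dx\,d\xi ,
\end{equation}
where $D=\{(x,\xi)\in E\times\R^3\mid\norm{A^{-1/2}\xi}^2-(x\cdot\xi)^2\leq1\}$.
To check that this is the same measure, put $x=A^{-1/2}y$ and $\xi=A^{1/2}\eta$.
This substitution preserves volume and turns $D$ into the set defined by $\norm{y}\leq1$ and $\norm{\eta}^2-(y\cdot\eta)^2\leq1$, whose volume is
\[
\int_{\norm{y}<1}\frac{4\pi}3\,(1-\norm{y}^2)^{-1/2}\,dy=\frac{(2\pi)^3}6 .
\]
This set is invariant under simultaneous rotations of $y$ and $\eta$, so $\eta/\norm{\eta}$ is uniformly distributed on $S^2$.
Since $\Lambda$ is homogeneous of degree $0$, formula \eqref{eq:phase} follows.

\section{Perspectives}

The proof is short because the symbol of $P$ does not depend on $x$.
It bypasses the microlocal Weyl law \cite[Theorem 4.1]{CV}, which also covers symbols that depend on $x$, and it does not reprove that law.
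On the other hand, Proposition~\ref{prop:model} is exact in every degree, and it may have other uses.

\begin{enumerate}
\item It relates different degrees. Multiplication by $\norm{A^{-1/2}\xi}^2$, which equals $1$ on $\Sigma$, embeds $\cT_n$ in $\cT_{n+2}$ with codimension $4n+8$, and it preserves both $\langle h\mid g\rangle$ and $\langle Ch\mid g\rangle$. The min-max principle then gives the interlacing
\[
\mu_j^{n+2}\leq\mu_j^n\leq\mu_{j+4n+8}^{n+2},\qquad1\leq j\leq d_n .
\]
The same description could help with the asymptotics of the extreme eigenvalues, asked for in \cite[section 9]{CV}.

\item Its proof works for any constant Hermitian matrix in place of $C$. It therefore also describes the buoyancy operator of a uniformly stratified fluid, which enters the inertia-gravity problem of \cite{VC}.
\end{enumerate}

\end{document}
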